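\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\xh}{\hat{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}

\title{A Short Proof of Strong Two-Scale Approximation for Heterogeneous Peridynamic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Alali and Lipton that the motion of a periodic peridynamic composite is approximated in $L^p$ by the rescaled solution of a two-scale evolution equation. The sequences of fields that admit such an approximation form a Banach space. A pointwise calculation on a single Fourier mode shows that the peridynamic forces map this space into itself, and the theorem follows on solving the equation of motion there. Neither two-scale compactness nor an evolution equation for the error is used. The argument extends the range of exponents from $3/2<p<\infty$ to $1\leq p<\infty$, and an example shows that the result fails for $p=\infty$. The two-scale limit and the history dependent homogenized equation are recovered as consequences.
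\end{abstract}

\section{Introduction}

In the peridynamic theory of Silling \cite{Silling} the internal force at a material point is an integral over the bonds joining that point to its neighbors. Alali and Lipton \cite{AL} applied the theory to composites in which long range bonds coexist with short range bonds whose strength oscillates, together with the density, on a small length scale $\e$. Using the two-scale convergence of Nguetseng \cite{Nguetseng} and Allaire \cite{Allaire}, they derived an evolution equation for a field $u(x,y,t)$ depending on a slow and a fast variable. The method of two-scale convergence was carried further by Mengesha and Du \cite{MD}, and by Du, Lipton, and Mengesha \cite{DLM}, who obtained strong approximations for state-based peridynamics and for nonlocal convection-diffusion. An account of these developments is given by Scott and Mengesha \cite{SM}, who treat a stronger scaling of the bonds that leads to a local limit.

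The main theorem of \cite{AL} states that the displacement $u^\e$ of the composite satisfies
\begin{equation}\label{main}
\lim_{\e\to0}\Vert u^\e(x,t)-u(x,x/\e,t)\Vert_{L^p(\Omega)^3}=0,\qquad 0\leq t\leq T,\quad \tfrac32<p<\infty .
\end{equation}
This is Theorem 3.12 of that paper, in the numbering of the arXiv version. Its companion, Theorem 3.10, states that the two-scale problem is well posed and that its solution is the two-scale limit of $u^\e$. The proof in \cite{AL} has two stages. In the first, a two-scale convergent subsequence is extracted, the limits of four force terms are computed, and the time derivatives and initial values of the limit are identified. In the second, an equation is derived for the error. It is driven by an interior, a boundary, and a long range term, and each of these is shown to be continuous in time, bounded, and vanishing in the limit.

In this paper both theorems are proved, for $1\leq p<\infty$, from two observations. The first is that the conclusion \eqref{main} defines a Banach space, whose elements consist of a two-scale field and a sequence that it approximates. Once the forces are known to preserve this space, \eqref{main} is an instance of the existence theorem for linear ordinary differential equations. The second is that the invariance need only be checked on the modes $\phi(x)e^{2\pi i m\cdot y}$. These are bounded, so the check can be made at one fixed interior point. There the boundary term is absent, the interior term vanishes in the limit by continuity of $\phi$, and the long range term vanishes by the Riemann--Lebesgue lemma. The first stage of the earlier proof is dispensed with entirely, and the second is replaced by the identity \eqref{identity}. No result on two-scale convergence is invoked. The restriction $p>3/2$, which came from pairing the singular kernel with an $L^p$ field, does not arise.

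The general devices used here are classical. That stability, together with consistency on a dense set, implies convergence is the principle of Lax and Richtmyer \cite{LR} and Trotter \cite{Trotter}. The idea of proving an approximation theorem by solving an evolution equation in a space of convergent sequences is due to Kisy\'nski \cite{Kisynski}, see also Kurtz \cite{Kurtz}. Reduction to finite Fourier sums is a familiar way of handling oscillating test functions, see for example \cite[Lemma 2.5]{DW}. The two-scale equation and the operator bounds come from \cite{AL}, and Lemma \ref{commute} below plays the role of Theorem 3.13 there. What is contributed here is the shorter route to \eqref{main} and the exact range of exponents.

The operator bounds are proved in section two. Section three contains the proof of the strong approximation, the identification of the two-scale limit, and the counterexample for $p=\infty$. The homogenized equation is recovered in section four.

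\subsection{The Peridynamic Model for a Periodic Composite}

Let $\Omega\subset\R^3$ be a bounded open set with indicator function $\chi_\Omega$, let $Y$ be the unit period cube, and let $0<\e\leq1$. The density $\rho(y)$ and the short range bond strength $\alpha(y,\hat y)$ are bounded Borel functions, $Y$-periodic in each variable, with $0<\rho_-\leq\rho\leq\rho_+$. This includes the piecewise constant coefficients of \cite{AL}. No smoothness of $\partial\Omega$ or of the inclusions is required.

Fix positive constants $\lambda$, $\gamma$, and $\delta$. A bond $\xi=\xh-x$ with relative displacement $\eta$ carries the long range force $\lambda|\xi|^{-3}(\xi\otimes\xi)\eta$ when $|\xi|<\gamma$, and the short range force $\e^{-2}\alpha(x/\e,\xh/\e)|\xi|^{-3}(\xi\otimes\xi)\eta$ when $|\xi|<\e\delta$. Set
\[
J(\xi)=\lambda\frac{\xi\otimes\xi}{|\xi|^3}\,\mathbf 1_{\{|\xi|<\gamma\}},\qquad
S(y,z)=\alpha(y,y+z)\frac{z\otimes z}{|z|^3}\,\mathbf 1_{\{|z|<\delta\}} .
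\]
Since $|z|^{-1}$ is locally integrable, $|J(z)|$ and $|S(y,z)|$ are both bounded by one function $\kappa(z)$ in $L^1(\R^3)$. The substitution $\xi=\e z$ in the short range force shows that the acceleration $A^\e v$ produced by a displacement $v$ is given by
\begin{equation}\label{Ae}
\begin{split}
\rho(x/\e)A^\e v(x)={}&\int_\Omega J(\xh-x)\big(v(\xh)-v(x)\big)\,d\xh\\
&+\int_{\R^3}\chi_\Omega(x+\e z)\,S(x/\e,z)\big(v(x+\e z)-v(x)\big)\,dz .
\end{split}
\end{equation}
For a field $w(x,y)$ that is $Y$-periodic in $y$ we write $\av{w}(x)=\int_Yw(x,y)\,dy$. The two-scale operator $A$ of \cite{AL} is given by
\begin{equation}\label{A}
\begin{split}
\rho(y)Aw(x,y)={}&\int_\Omega J(\xh-x)\big(\av{w}(\xh)-w(x,y)\big)\,d\xh\\
&+\int_{\R^3}S(y,z)\big(w(x,y+z)-w(x,y)\big)\,dz ,
\end{split}
\end{equation}
and the rescaling of $w$ is denoted by
\[
R^\e w(x)=w(x,x/\e).
\]

For $1\leq p<\infty$ we work in the Banach spaces
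\[
E=L^p(\Omega)^3,\qquad X=L^p_{\rm per}(Y;C(\overline\Omega)^3).
\]
The norm of $X$ is $\Vert w\Vert_X=\Vert w^*\Vert_{L^p(Y)}$, where $w^*(y)=\max_{x\in\overline\Omega}|w(x,y)|$. Fields are allowed to take complex values. As in \cite{AL}, the initial data $u_0$, $v_0$ belong to $X$ and the body force $b$ belongs to $C([0,T];X)$. With $f=\rho^{-1}b\in C([0,T];X)$, the equation of motion of the composite is
\begin{equation}\label{Pe}
\ddot u^\e=A^\e u^\e+R^\e f,\qquad u^\e(0)=R^\e u_0,\qquad \dot u^\e(0)=R^\e v_0,
\end{equation}
and the two-scale problem is
\begin{equation}\label{P}
\ddot u=Au+f,\qquad u(0)=u_0,\qquad \dot u(0)=v_0 .
\end{equation}

\section{Heterogeneous and Two-Scale Dynamics: Existence and Uniqueness}

We recall the elementary existence theorem for linear equations, see for example \cite{Pazy}. If $B$ is a bounded linear operator on a Banach space $Z$, if $U_0,U_1\in Z$, and if $F\in C([0,T];Z)$, then the problem $\ddot U=BU+F$, $U(0)=U_0$, $\dot U(0)=U_1$ has exactly one solution in $C^2([0,T];Z)$. It is given by
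\begin{equation}\label{ode}
U(t)=\dot G_B(t)U_0+G_B(t)U_1+\int_0^tG_B(t-\tau)F(\tau)\,d\tau,
\end{equation}
where $G_B(t)=\sum_{k\geq0}t^{2k+1}B^k/(2k+1)!$.

\begin{propo}\label{bounds}
Let $1\leq p<\infty$.
\begin{enumerate}
\item[(a)] The operators $R^\e:X\to E$, $A^\e:E\to E$, and $A:X\to X$ have norms bounded by a constant $M$ independent of $\e$.
\item[(b)] Problems \eqref{Pe} and \eqref{P} have unique solutions $u^\e\in C^2([0,T];E)$ and $u\in C^2([0,T];X)$.
\end{enumerate}
\end{propo}

\begin{proof}
Part (a). An element $w$ of $X$ is an almost everywhere limit of simple functions of $y$ with values in $C(\overline\Omega)^3$, so $R^\e w$ is measurable. If $\ell$ is the diameter of $\Omega$, then $\Omega$ is covered by at most $(\ell/\e+2)^3$ period cells of side $\e$. Hence
\[
\Vert R^\e w\Vert_E^p\leq\int_\Omega w^*(x/\e)^p\,dx\leq(\ell+2)^3\Vert w\Vert_X^p .
\]
Extending $v\in E$ by zero, we read off from \eqref{Ae} and \eqref{A} that
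\begin{equation}\label{pointwise}
\begin{split}
\rho_-|A^\e v(x)|&\leq\int_{\R^3}\kappa(z)\big(|v(x+z)|+|v(x+\e z)|+2|v(x)|\big)\,dz,\\
\rho_-|Aw(x,y)|&\leq\int_{\R^3}\kappa(z)\big(\av{w^*}+w^*(y+z)+2w^*(y)\big)\,dz .
\end{split}
\end{equation}
Translations preserve the norms of $L^p(\R^3)$ and $L^p_{\rm per}(Y)$, so Minkowski's inequality bounds both operator norms by $4\Vert\kappa\Vert_{L^1}/\rho_-$.

It remains to note that $Aw$ is a measurable function of $y$ with values in $C(\overline\Omega)^3$. The first integral in \eqref{A} equals $J*(\chi_\Omega\av{w})-(J*\chi_\Omega)w$, and the convolution of an integrable function with a bounded one is continuous. The integrand of the second is an integrable $C(\overline\Omega)^3$-valued function of $(y,z)\in Y\times\R^3$, so Fubini's theorem applies.

Part (b) follows from part (a) and the existence theorem.
\end{proof}

\section{Strong Approximation by the Rescaled Two-Scale Solution}

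In this section we prove \eqref{main} and deduce from it that $u$ is the two-scale limit of $u^\e$.

\subsection{Fourier Modes}

We list the three standard facts that are needed. Write $e_m(y)=e^{2\pi i m\cdot y}$ for $m\in\mathbb Z^3$. A \emph{mode} is a field $\phi(x)e_m(y)$ with $\phi\in C(\overline\Omega)^3$.

\begin{enumerate}
\item[(F1)] \emph{If $T_n$ are linear maps between normed spaces with $\Vert T_n\Vert\leq C$, then $\{w:T_nw\to0\}$ is a closed subspace, and the convergence is uniform on its compact subsets.} Both claims follow from $\Vert T_nw\Vert\leq\Vert T_nw'\Vert+C\Vert w-w'\Vert$, the second on taking $w'$ in a finite net.

\item[(F2)] \emph{The modes span a dense subspace of $X$.} Indeed, simple functions of $y$ are dense in $X$, and each indicator function is a limit of trigonometric polynomials in $L^p(Y)$, since $p<\infty$.

\item[(F3)] \emph{If $g$ is integrable on $\Omega$, then $\int_\Omega g(x)\big(e_m(x/\e)-\av{e_m}\big)\,dx\to0$ as $\e\to0$.} For $m=0$ the integrand is zero. For $m\neq0$ this is the Riemann--Lebesgue lemma.
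\end{enumerate}

\subsection{Strong Approximation of the Displacement}

The approximation holds uniformly in time, and it holds for the velocity and the acceleration as well as for the displacement.

\begin{theorem}\label{strong}
Let $1\leq p<\infty$, let $u_0,v_0\in X$ and $b\in C([0,T];X)$, and let $u^\e$ and $u$ be the solutions of \eqref{Pe} and \eqref{P}. Then
\[
\lim_{\e\to0}\ \max_{0\leq t\leq T}\big\Vert\partial_t^j\big(u^\e(x,t)-u(x,x/\e,t)\big)\big\Vert_{L^p(\Omega)^3}=0,\qquad j=0,1,2 .
\]
\end{theorem}

The proof uses the following lemma, which does not involve time and is established directly afterwards.

\begin{lemma}\label{commute}
Let $D^\e=A^\e R^\e-R^\e A$. Then $\Vert D^\e w\Vert_E\to0$ as $\e\to0$ for every $w\in X$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{strong}]
Fix a sequence $\e_n\to0$. Consider the Banach space of sequences $U=(w;w_1,w_2,\ldots)$, with $w\in X$ and $w_n\in E$, for which the norm $\Vert w\Vert_X+\sup_n\Vert w_n\Vert_E$ is finite. Set
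\[
T_nU=w_n-R^{\e_n}w,\qquad Z=\{U:\ T_nU\to0\text{ in }E\}.
\]
Since $\Vert T_n\Vert\leq1+M$, it follows from (F1) that $Z$ is a Banach space. The operator
\[
BU=(Aw;A^{\e_1}w_1,A^{\e_2}w_2,\ldots)
\]
has norm at most $M$. It maps $Z$ into $Z$, because for $U\in Z$ Lemma \ref{commute} gives
\[
T_nBU=A^{\e_n}T_nU+D^{\e_n}w\to0 .
\]
The map $Lw=(w;R^{\e_1}w,R^{\e_2}w,\ldots)$ is bounded from $X$ into $Z$. Therefore the problem
\[
\ddot U=BU+Lf,\qquad U(0)=Lu_0,\qquad\dot U(0)=Lv_0
\]
has a solution $U\in C^2([0,T];Z)$. Its components solve \eqref{P} and \eqref{Pe}, so by uniqueness $U=(u;u^{\e_1},u^{\e_2},\ldots)$. The fact that $\partial_t^jU(t)$ lies in $Z$ says exactly that $\partial_t^j(u^{\e_n}-R^{\e_n}u)(t)\to0$ in $E$. By (F1) the convergence is uniform in $t$, since $\partial_t^jU([0,T])$ is compact.
\end{proof}

\begin{proof}[Proof of Lemma \ref{commute}]
We have $\Vert D^\e\Vert\leq2M^2$, so by (F1) and (F2) we may take $w=\phi(x)e_m(y)$. Then $w$ is bounded, and \eqref{pointwise} bounds $D^\e w(x)$ uniformly in $x$ and $\e$. By the bounded convergence theorem it is enough to show that $D^\e w(x)\to0$ at each fixed $x\in\Omega$.

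Once $\e\delta<\operatorname{dist}(x,\partial\Omega)$, the factor $\chi_\Omega$ can be dropped from \eqref{Ae}. We subtract \eqref{A} with $y=x/\e$. The terms containing $w(x,x/\e)$ cancel, leaving
\begin{equation}\label{identity}
\begin{split}
\rho(x/\e)D^\e w(x)={}&\int_\Omega J(\xh-x)\phi(\xh)\big(e_m(\xh/\e)-\av{e_m}\big)\,d\xh\\
&+\int_{|z|<\delta}S(x/\e,z)\big(\phi(x+\e z)-\phi(x)\big)e_m(x/\e+z)\,dz .
\end{split}
\end{equation}
The first integral tends to zero by (F3). The second is bounded by $\Vert\kappa\Vert_{L^1}\sup_{|h|<\e\delta}|\phi(x+h)-\phi(x)|$, which tends to zero because $\phi$ is continuous.
\end{proof}

This completes the proof of the main theorem. The rest of the paper concerns its consequences and its sharpness.

\subsection{Identification of the Two-Scale Limit}

The next statement, together with Proposition \ref{bounds}(b), contains Theorem 3.10 of \cite{AL}.

\begin{theorem}\label{twoscale}
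Under the hypotheses of Theorem \ref{strong}, let $V\subset\Omega$ be measurable, and let $\psi(x,y,t)$ be a continuous scalar function on $\overline\Omega\times\R^3\times[0,T]$ that is $Y$-periodic in $y$. Then for every $t\in[0,T]$
\begin{equation}\label{weak}
\lim_{\e\to0}\int_Vu^\e(x,t)\psi(x,x/\e,t)\,dx=\int_V\int_Yu(x,y,t)\psi(x,y,t)\,dy\,dx .
\end{equation}
The same holds after integration over $0<t<T$. In particular $u^\e$ two-scale converges to $u$.
\end{theorem}

\begin{proof}
The linear maps $w\mapsto\int_V(R^\e w-\av{w})\,dx$ are uniformly bounded on $X$. They tend to zero on modes by (F3), and hence on all of $X$ by (F1) and (F2). Take $w=u(t)\psi(t)$ and use Theorem \ref{strong} to replace $R^\e u(t)$ by $u^\e(t)$. This gives \eqref{weak}. The same theorem bounds $\Vert u^\e(t)\Vert_E$ uniformly in $t$ for small $\e$, so the limit can be integrated in time.
\end{proof}

\subsection{Failure of Uniform Approximation}

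The exponent $p=\infty$ is mentioned in the introduction of \cite{AL}, although it is excluded from the theorems there. The exclusion is necessary, because the short range bonds cut by $\partial\Omega$ produce a boundary layer whose amplitude does not tend to zero.

\begin{propo}
Let $\Omega=(0,1)^3$ and $\alpha\geq\alpha_->0$. Take $u_0=(\cos2\pi y_1,0,0)$ and $v_0=b=0$. Then for every sufficiently small $t>0$
\[
\liminf_{\e\to0}\Vert u^\e(t)-R^\e u(t)\Vert_{L^\infty(\Omega)^3}>0 .
\]
\end{propo}

\begin{proof}
By \eqref{pointwise}, the operators $A^\e$ and $A$ are also uniformly bounded in the essential supremum norms. The series in \eqref{ode} therefore give
\[
\big\Vert u^\e(t)-R^\e u(t)-\tfrac12t^2D^\e u_0\big\Vert_{L^\infty}\leq Ct^4,\qquad t\leq\min(1,T),
\]
with $C$ independent of $\e$. So it suffices to show that $\liminf_{\e\to0}\Vert D^\e u_0\Vert_{L^\infty}>0$.

Since $u_0$ depends only on $y$ and has mean zero, the first component of $\rho(x/\e)D^\e u_0(x)$ is $g_\e(x)+h_\e(x)$, where, with $y=x/\e$,
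\begin{align*}
g_\e(x)&=\int_\Omega J_{11}(\xh-x)\cos(2\pi\xh_1/\e)\,d\xh,\\
h_\e(x)&=\int_{\{x+\e z\notin\Omega\}}S_{11}(y,z)\big(\cos2\pi y_1-\cos2\pi(y_1+z_1)\big)\,dz .
\end{align*}
Let $x^0=(0,\frac12,\frac12)$. Each $g_\e$ is continuous, and $g_\e(x^0)\to0$ by (F3). Now fix $\e<1/(2\delta)$ and let $x\to x^0$ within $\Omega$. Then $y_1\to0$, and for almost every $|z|<\delta$ the condition $x+\e z\notin\Omega$ is eventually equivalent to $z_1<0$. The integrand of $h_\e$ is bounded below by $-2\kappa$, so Fatou's lemma gives
\[
\liminf_{x\to x^0}h_\e(x)\geq c:=\alpha_-\int_{|z|<\delta,\ z_1<0}\frac{z_1^2}{|z|^3}\,(1-\cos2\pi z_1)\,dz>0 .
\]
Thus $\rho_+\Vert D^\e u_0\Vert_{L^\infty}\geq c-|g_\e(x^0)|$, and the right hand side tends to $c$.
\end{proof}

\section{The Homogenized Dynamics}

Let $u^H=\av{u}$. The choice $\psi=1$ in \eqref{weak} shows that the average of $u^\e(t)$ over any region of positive volume converges to the average of $u^H(t)$. For completeness we recover the evolution law for $u^H$, now for all $1\leq p<\infty$. The elimination of the fluctuating part follows \cite[Section 4]{AL}.

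Let $Qw=w-\av{w}$ and $\mathcal C=QA$, which are bounded operators on $X$, and set
\[
K_Lv(x)=\int_\Omega J(\xh-x)\big(v(\xh)-v(x)\big)\,d\xh .
\]
Let $r_0$ be the solution of $\ddot r_0=\mathcal Cr_0+Qf$ with $r_0(0)=Qu_0$ and $\dot r_0(0)=Qv_0$. It is determined by the data alone.

\begin{theorem}
The homogenized displacement satisfies $u^H(0)=\av{u_0}$, $\dot u^H(0)=\av{v_0}$, and
\begin{equation}\label{memory}
\begin{split}
\ddot u^H(t)={}&\av{\rho^{-1}}K_Lu^H(t)+\av{Ar_0(t)+f(t)}\\
&+\int_0^t\Big\langle A\,G_{\mathcal C}(t-\tau)\big(\rho^{-1}-\av{\rho^{-1}}\big)K_Lu^H(\tau)\Big\rangle\,d\tau .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Put $r=Qu$. Since $u^H$ does not depend on $y$, formula \eqref{A} gives $Au^H=\rho^{-1}K_Lu^H$. Applying $\av{\cdot}$ and $Q$ to \eqref{P} yields the initial values and the coupled system
\begin{align*}
\ddot u^H&=\av{\rho^{-1}}K_Lu^H+\av{Ar+f},\\
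\ddot r&=\mathcal Cr+\big(\rho^{-1}-\av{\rho^{-1}}\big)K_Lu^H+Qf .
\end{align*}
We solve the second equation by \eqref{ode} and insert the result in the first.
\end{proof}

The integral in \eqref{memory} is the history dependent term found in \cite{AL}. The constant matrix $\int J$ used there is replaced here, through the operator $A$, by $J*\chi_\Omega$. The two agree at points of $\Omega$ whose distance from the boundary is at least $\gamma$.

\begin{thebibliography}{99}

\bibitem{AL} B. Alali and R. Lipton, \emph{Multiscale analysis of heterogeneous media in the peridynamic formulation}, arXiv:1004.4621 (2010). Published as \emph{Multiscale dynamics of heterogeneous media in the peridynamic formulation}, J. Elasticity 106 (2012), 71--103.

\bibitem{Allaire} G. Allaire, \emph{Homogenization and two-scale convergence}, SIAM J. Math. Anal. 23 (1992), 1482--1518.

\bibitem{DW} H. Douanla and J. L. Woukeng, \emph{Periodic homogenization of viscoelasticity with Riesz fractional strain}, arXiv:2612.24343 (2026).

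\bibitem{DLM} Q. Du, R. Lipton, and T. Mengesha, \emph{Multiscale analysis of linear evolution equations with applications to nonlocal models for heterogeneous media}, ESAIM Math. Model. Numer. Anal. 50 (2016), 1425--1455.

\bibitem{Kisynski} J. Kisy\'nski, \emph{A proof of the Trotter--Kato theorem on approximation of semi-groups}, Colloq. Math. 18 (1967), 181--184.

\bibitem{Kurtz} T. G. Kurtz, \emph{A general theorem on the convergence of operator semigroups}, Trans. Amer. Math. Soc. 148 (1970), 23--32.

\bibitem{LR} P. D. Lax and R. D. Richtmyer, \emph{Survey of the stability of linear finite difference equations}, Comm. Pure Appl. Math. 9 (1956), 267--293.

\bibitem{MD} T. Mengesha and Q. Du, \emph{Multiscale analysis of linearized peridynamics}, Commun. Math. Sci. 13 (2015), 1193--1218.

\bibitem{Nguetseng} G. Nguetseng, \emph{A general convergence result for a functional related to the theory of homogenization}, SIAM J. Math. Anal. 20 (1989), 608--623.

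\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York, 1983.

\bibitem{SM} J. M. Scott and T. Mengesha, \emph{Asymptotic analysis of a coupled system of nonlocal equations with oscillatory coefficients}, arXiv:1909.08020 (2019).

\bibitem{Silling} S. A. Silling, \emph{Reformulation of elasticity theory for discontinuities and long-range forces}, J. Mech. Phys. Solids 48 (2000), 175--209.

\bibitem{Trotter} H. F. Trotter, \emph{Approximation of semi-groups of operators}, Pacific J. Math. 8 (1958), 887--919.

\end{thebibliography}

\end{document}
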